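\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cH{{\mathcal H}}
\def\one{{\mathbf 1}}

\title{Phase transitions for R\'enyi entropies of random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the asymptotic R\'enyi entropy of a finitely supported random walk on a group as a function of its order $\alpha$. We prove that, on any half-line $\alpha\geq\alpha_0>1$, every function satisfying a strong form of the obvious convexity constraints is realised exactly by a non-degenerate walk. In particular, the set of phase transitions in such a half-line can be prescribed. We also construct a Cayley graph whose simple random walk has a dense set of first order phase transitions in any given compact subinterval of $(1,2)$.
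\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group and let $\mu^n$ be the law of the associated random walk at time $n$. Three classical invariants describe how fast $\mu^n$ spreads out: the growth rate of its support, the Avez entropy (see \cite{kv}) and Kesten's spectral radius \cite{ke}. Golubeva, Pan and Tamuz \cite{gpt} placed them in a single family, the \emph{asymptotic R\'enyi entropies}
\[
h_\alpha(\mu)=\lim_{n\to\infty}\frac{1}{n(1-\alpha)}\log\sum_g\mu^n(g)^\alpha .
\]
The growth rate corresponds to $\alpha=0$, the Avez entropy to $\alpha=1$ and, for symmetric walks, the spectral radius to $\alpha=\infty$. Related $\ell^p$ invariants are studied in \cite{alsw}.

The function $\alpha\mapsto(1-\alpha)h_\alpha(\mu)$ plays the role of a pressure. We say that the walk has a \emph{phase transition} at an order where $\alpha \mapsto h_\alpha(\mu)$ is not real analytic, and that the transition is of \emph{first order} if the function is not differentiable there. Analyticity was investigated in \cite{gpt} for free groups and for lamplighter groups. For instance, in the range $\alpha>1$ the simple random walk on a non-abelian free group has exactly one phase transition, at $\alpha=2$. For general groups H\"older's inequality imposes a convexity constraint, and the problem is to decide whether any further regularity is forced. To our knowledge it was not known whether a finitely supported walk can have infinitely many phase transitions.

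We solve this problem for orders larger than one. Theorem \ref{real} shows that on any half-line $[\alpha_0,\infty]$, with $\alpha_0>1$, every function satisfying the necessary conditions of Lemma \ref{basic}, with convexity strengthened to strong convexity, is exactly the asymptotic R\'enyi entropy of a non-degenerate finitely supported walk. Thus the first order transitions in $(\alpha_0,\infty)$ can form any countable set, and the entropy can be smooth and nowhere analytic.

Symmetric walks are more constrained, since their entropies of order $\alpha\geq2$ are determined by the spectral radius \cite{gpt}. In the remaining range they need not be regular either. Theorem \ref{sym} provides a simple random walk on a Cayley graph whose first order transitions are dense in a given compact subinterval of $(1,2)$.

There are analogous realisation theorems for the pressure of continuous potentials on the full shift, due to Kucherenko and Quas \cite{kq}, and for the sublinear speed and entropy of random walks on groups, due to Amir and Vir\'ag \cite{av} and to Brieussel and Zheng \cite{bz}. As in \cite{av} and in the work of Bartholdi and Erschler \cite{be}, our groups are permutational wreath products and are studied through inverted orbits. We construct an action of a free group in which the members of a given family of subgroups have only finite orbits. The lamps then penalise every trajectory that does not follow one of these subgroups. Actions of free groups in which all finitely generated subgroups of infinite index have finite orbits were constructed by Olshanskii \cite{ol}. We need a version with quantitative control of inverted orbits, which we prove by a variant of M.~Hall's completion argument \cite{ha,st}. The upper bound also uses a device from \cite[Example 5.3]{ij}: if countably many series have small total weight, then the threshold of convergence of the associated renewal series is the extreme of the individual thresholds.

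The paper is organised as follows. Section \ref{pre} collects basic facts on R\'enyi entropies, free groups and labelled graphs. In Section \ref{wreath} we construct the wreath products and compute their entropies. The two main results are stated and proved in Section \ref{phase}. Section \ref{exa} contains examples, and in Section \ref{rem} we discuss the sharpness and the scope of the results.

\section{Preliminaries}\label{pre}

\subsection{Asymptotic R\'enyi entropies}
A probability measure on a group is \emph{non-degenerate} if its support generates the group as a semigroup. We only consider orders $\alpha>1$, and it is convenient to use the variable $\theta=1/\alpha$. For $\theta\in[0,1]$ we write $\|\cdot\|_{1/\theta}$ for the $\ell^{1/\theta}$ norm, which is the supremum norm when $\theta=0$. Non-negative functions on a group satisfy
\begin{equation}\label{super}
\|f_1*f_2\|_{1/\theta}\geq\|f_1\|_{1/\theta}\,\|f_2\|_{1/\theta}.
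\end{equation}
This is clear for $\theta=0$, and otherwise follows from $(f_1*f_2)^\alpha\geq f_1^\alpha*f_2^\alpha$. Hence the following limit exists.

\begin{defi}
The \emph{pressure} of a finitely supported probability measure $\mu$ is
\[
P_\mu(\theta):=\lim_{n\to\infty}\frac1n\log\|\mu^n\|_{1/\theta},\qquad\theta\in[0,1].
\]
\end{defi}

For $1<\alpha\leq\infty$ and $\theta=1/\alpha$ we have
\begin{equation}\label{hp}
h_\alpha(\mu)=-\frac{P_\mu(\theta)}{1-\theta},
\end{equation}
so the entropy and the pressure have the same singularities.

\begin{lema}\label{basic}
The function $P_\mu$ is convex and non-decreasing, and $P_\mu(1)=0$. If $\mu$ is symmetric then $P_\mu$ is constant on $[0,1/2]$.
\end{lema}

\begin{proof}
Each function $\theta\mapsto\log\|\mu^n\|_{1/\theta}$ is non-decreasing, vanishes at $1$, and is convex by H\"older's inequality. If $\mu$ is symmetric then $\|\mu^{2n}\|_\infty\geq\mu^{2n}(e)=\|\mu^n\|_2^2$, and so $P_\mu(0)\geq P_\mu(1/2)$.
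\end{proof}

\subsection{Random walks on free groups}\label{free}
Let $\F$ be a free group of rank $k\geq2$ and let $S$ consist of a basis and its inverses. We identify elements of $\F$ with reduced words and denote their length by $|g|$. Let $\pi$ be a probability measure with support $S$ and let $\delta$ satisfy
\[
\pi(s)\pi(s^{-1})\leq\delta\quad\text{for every }s\in S.
\]
Put
\[
z_\delta:=\frac{1}{2\sqrt{(2k-1)\delta}},\qquad f(z):=\frac{2z}{1+\sqrt{1-z^2/z_\delta^2}}\quad(0<z<z_\delta).
\]
Let $\Gamma_z(g)=\sum_{n\geq0}z^n\pi^n(g)$ be the Green function. For $s\in S$, let $F_z(s)$ be the power series whose $n$th coefficient is the probability that the walk first visits $s$ at time $n$. The next lemma is standard (see \cite{wo}).

\begin{lema}\label{green}
Let $0<z<z_\delta$. Then $z\pi(s)\leq F_z(s)\leq f(z)\pi(s)\leq2z\pi(s)$. If $\pi(s)\pi(s^{-1})=\delta$ for all $s$, then $F_z(s)=f(z)\pi(s)$. Moreover $\Gamma_z(e)<\infty$, and for every reduced word
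\[
\Gamma_z(s_1\cdots s_n)=\Gamma_z(e)F_z(s_1)\cdots F_z(s_n).
\]
\end{lema}

\begin{proof}
A path that first visits $s$ at its last step consists of a closed path, of some length $2n$, in a rooted tree where each vertex has $2k-1$ children, followed by the step $s$. There are $C_n(2k-1)^n$ such closed paths, where $C_n$ is the Catalan number. Each of them crosses every edge equally often in both directions, so it has probability at most $\delta^n$, with equality in the case stated. Summing over $n$ gives the assertions on $F_z$. The generating function of the first return to $e$ is $z\sum_s\pi(s)F_z(s^{-1})\leq4k\delta z^2<1$, so $\Gamma_z(e)<\infty$. The product formula follows by cutting a path at its first visits to the prefixes of $s_1\cdots s_n$.
\end{proof}

\subsection{Labelled graphs}
By a \emph{labelled graph} we mean a graph whose oriented edges carry labels in $S$, such that opposite orientations have inverse labels and at most one edge with a given label leaves each vertex. We use the same letter for a graph and for its vertex set. If a path with label $u$ starts at $x$, we denote its endpoint by $xu$. A path is \emph{reduced} if its label is reduced, and a reduced word is \emph{readable} in $Y$ if it labels some path in $Y$. If all labels occur at all vertices, then the graph defines a right action of $\F$.

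For every finitely generated subgroup $H\leq\F$ there is a finite connected labelled graph $Y_H$, with a base vertex, such that $H$ is the set of labels of reduced closed paths at the base vertex \cite{st}.

\section{The pressure of permutational wreath products}\label{wreath}

Fix $\F$, $\pi$ and $\delta$ as in Section \ref{free}. Fix also an integer $N\geq2$ and a homomorphism $\chi:\F\to\Z$ with $\chi(S)\subset\{-1,0,1\}$. We allow $\chi=0$.

Let $X$ be a transitive right $\F$-set with a base point $o$. The group $\F$ also acts on $\chi(\F)$, by $m\cdot g=m+\chi(g)$. Set
\[
A=\Z/N\Z,\qquad\Omega=X\sqcup\chi(\F),\qquad G_X=\Big(\bigoplus_\Omega A\Big)\rtimes\F,
\]
where conjugation by $g$ sends the copy of $A$ at $x$ to the copy at $xg^{-1}$. For a finite set $T\subset\Omega$, let $U_T$ be the uniform measure on the subgroup $A^T$. We define
\[
\mu_X:=U_{\{o,0\}}*\pi*U_{\{o,0\}}.
\]
The support of $\mu_X$ is a finite symmetric set which generates $G_X$. Hence $\mu_X$ is non-degenerate. It is symmetric whenever $\pi$ is.

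Suppose that the projection of the walk to $\F$ follows the path $e=g_0,g_1,\dots,g_n$, with $n\geq1$. Conditionally on this event the position at time $n$ has law $U_T*\delta_{g_n}$, where
\begin{equation}\label{lamps}
T=\{og_i^{-1}:0\leq i\leq n\}\sqcup\{-\chi(g_i):0\leq i\leq n\}.
\end{equation}
Note that $\|U_T\|_{1/\theta}=N^{-(1-\theta)|T|}$.

For a reduced word $g=s_1\cdots s_n$ we define the weight
\begin{equation}\label{weight}
w_{z,\theta}(g):=\prod_{i=1}^nF_z(s_i)N^{-(1-\theta)\chi(s_i)}=\frac{\Gamma_z(g)}{\Gamma_z(e)}N^{-(1-\theta)\chi(g)}.
\end{equation}
For a subgroup $H$ we write $H^+=\{g\in H:\chi(g)\geq0\}$. The following result reduces the construction of walks with a given pressure to a problem about series over subgroups of $\F$.

\begin{teo}\label{key}
Let $J\subset[0,1)$ be a compact interval, let $\zeta:J\to(0,z_\delta)$ be continuous and write $w_\theta=w_{\zeta(\theta),\theta}$. Let $\cH$ be a family of finitely generated subgroups of $\F$. Assume that the following hold for every $\theta\in J$.
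\begin{enumerate}
\item[(a)] $N^{-(1-\theta)}\sum_{s\in S}w_\theta(s)\leq1/4$.
\item[(b)] For every $H\in\cH$ we have $\|w_\theta\one_{\{g\in H:|g|\geq\ell\}}\|_{1/\theta}\to0$ as $\ell\to\infty$.
\item[(c)] For every $z\in(\zeta(\theta),z_\delta)$ there is $H\in\cH$ with $\|w_{z,\theta}\one_{H^+}\|_{1/\theta}=\infty$.
\end{enumerate}
Then there is a transitive $\F$-set $X$ such that $P_{\mu_X}(\theta)=-\log\zeta(\theta)$ for all $\theta\in J$.
\end{teo}

The proof consists of five lemmas. The first one closes up the orbits of a subgroup, in such a way that all new cycles have to travel far from a given finite graph.

\begin{lema}\label{close}
Let $Y$ and $Z$ be finite connected labelled graphs and let $\ell\geq1$. There is a finite connected labelled graph $Z'\supset Z$ with the following properties.
\begin{enumerate}
\item Every word readable in $Y$ labels a path in $Z'$ from every vertex of $Z$.
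\item If a reduced path in $Z'$ has both endpoints in $Z$ and its first edge is not in $Z$, then it has length at least $\ell$ and its first $\ell$ labels form a word readable in $Y$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $D_s$ be the set of vertices of $Y$ with an outgoing edge labelled $s$. We enlarge $Z$ in steps. Each vertex $x$ will carry a set $\Sigma(x)\subset Y$, and every edge from $x$ to $x'$ with label $s$ will satisfy
\begin{equation}\label{cons}
(\Sigma(x)\cap D_s)s=\Sigma(x')\cap D_{s^{-1}}.
\end{equation}
This condition does not depend on the orientation of the edge. We call $(x,s)$ a \emph{gap} if no edge labelled $s$ leaves $x$ although $\Sigma(x)\cap D_s\neq\emptyset$. The \emph{size} of the gap is $|\Sigma(x)\cap D_s|$.

For $x\in Z$ let $\Sigma(x)=Y$. We first attach trees to $Z$. For each $x\in Z$ and each word $u$ readable in $Y$, with $1\leq|u|\leq\ell$, whose first letter does not label an edge of $Z$ leaving $x$, we add a vertex $xu$. We join it to its predecessor by an edge carrying the last letter of $u$. Let $\Sigma(xu)$ be the set of endpoints of paths in $Y$ with label $u$. Then \eqref{cons} holds, and gaps occur only at vertices $xu$ with $|u|=\ell$.

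Suppose that all gaps have size at most $m$, where $m\geq1$. We remove those of size $m$ as follows. For each $T\subset Y$ with $|T|=m$ let $E_T=\{x:T\subset\Sigma(x)\}$. An isolated new vertex $x$ with $\Sigma(x)=T$ belongs to $E_T$ and to none of the other sets $E_{T'}$, and its gaps have size at most $m$. By adding such vertices we may assume that all the sets $E_T$ have the same cardinality.

Let $s$ be an element of the basis and let $T\subset D_s$ with $|T|=m$. By \eqref{cons}, the existing edges match the vertices of $E_T$ having an outgoing $s$-edge bijectively with the vertices of $E_{Ts}$ having an outgoing $s^{-1}$-edge. We match the remaining vertices of $E_T$ with the remaining vertices of $E_{Ts}$ by new edges labelled $s$. Since gaps have size at most $m$, a remaining vertex $x\in E_T$ has $\Sigma(x)\cap D_s=T$, and a remaining vertex $x'\in E_{Ts}$ has $\Sigma(x')\cap D_{s^{-1}}=Ts$. Thus the new edges satisfy \eqref{cons}. When this is done for all $s$ and $T$, every gap of size $m$ is filled by exactly one edge, and we again have a labelled graph.

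By downward induction on $m$ we arrive at a finite graph without gaps. Let $Z'$ be its component containing $Z$. If $y\in\Sigma(x)$ and $ys$ is defined, then $xs$ is defined and $ys\in\Sigma(xs)$. This proves (1). No edge was added at a vertex of $Z$, or at a vertex $xu$ with $|u|<\ell$, after the trees were attached. Hence a reduced path which leaves $Z$ must descend one of the trees to depth $\ell$ before it can return. This proves (2).
\end{proof}

For $H\in\cH$, let $R_H(\ell,\theta)$ be the $\ell^{1/\theta}$ norm of the restriction of $w_\theta$ to the words of length $\ell$ readable in $Y_H$.

\begin{lema}\label{decay}
For every $H\in\cH$ we have $\sup_{\theta\in J}R_H(\ell,\theta)\to0$ as $\ell\to\infty$.
\end{lema}

\begin{proof}
Fix $\theta$. For each $y\in Y_H$ let $p_y$ be the label of a path from the base vertex to $y$. The map $u\mapsto p_yup_{y'}^{-1}$ sends the labels of reduced paths from $y$ to $y'$ injectively into $H$. It changes the length by a bounded amount and $w_\theta$ by a bounded factor. Summing over $y$ and $y'$ and using (b) we get $R_H(\ell,\theta)\to0$.

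Choose $\ell'$ with $R_H(\ell',\theta)<1/2$. By continuity this inequality persists in a neighbourhood of $\theta$. Since $R_H$ is submultiplicative in $\ell$, the convergence is uniform in that neighbourhood. The lemma follows from the compactness of $J$.
\end{proof}

We can now construct $X$. The family $\cH$ is countable. Let $H_1,H_2,\dots$ be a sequence of its members in which each one occurs infinitely often, and put $Y_j=Y_{H_j}$. Let $Z_0$ be a single vertex $o$ with no edges and let $\ell_0=1$. Given $Z_{j-1}$ and $\ell_{j-1}$, form $Z_{j-1}^+$ by attaching, for each label missing at a vertex of $Z_{j-1}$, an edge with that label leading to a new vertex. Put
\[
K_j:=\ell_{j-1}+|Z_{j-1}^+|.
\]
By Lemma \ref{decay} we can choose $\ell_j>\ell_{j-1}$ such that
\begin{equation}\label{small}
N^{K_j}R_{H_j}(\ell_j,\theta)\leq2^{-j-2}\quad\text{for all }\theta\in J.
\end{equation}
Let $Z_j$ be the graph given by Lemma \ref{close} for $Y_j$, $Z_{j-1}^+$ and $\ell_j$. The union $X=\bigcup_jZ_j$ is connected and has all labels at all vertices, so it is a transitive $\F$-set.

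If $x\in Z_{j-1}$, then $xH_j\subset Z_j$ by Lemma \ref{close}(1). As each subgroup occurs infinitely often in the sequence,
\begin{equation}\label{orbits}
xH\text{ is finite for every }x\in X\text{ and every }H\in\cH.
\end{equation}

The \emph{inverted orbit} of a reduced word $g=s_1\cdots s_n$ is
\[
O(g):=\{o(s_1\cdots s_i)^{-1}:0\leq i\leq n\}.
\]
A \emph{block of level $j$} is a word of length $\ell_j$ readable in $Y_j$. The next lemma says that a word can have a small inverted orbit only if it contains many blocks.

\begin{lema}\label{count}
Every reduced word $g$ is a concatenation of single letters and blocks in such a way that, if there are $r$ single letters and the blocks have levels $j_1,\dots,j_t$, then
\[
|O(g)|\geq r-(K_{j_1}+\dots+K_{j_t}).
\]
\end{lema}

\begin{proof}
Write $g=s_1\cdots s_n$. An integer interval $[u,u+\ell_j)\subset[0,n)$ is a \emph{window of level $j$} if $s_{u+1}\cdots s_{u+\ell_j}$ is a block of level $j$. Examine the windows in decreasing order of level, and from left to right within each level. Select a window if it is disjoint from all those selected before. The selected windows give the blocks of the decomposition, and the other letters are single.

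An unselected window either starts inside a selected window of the same level or meets a selected window of higher level. Consequently, for every window $[u,u+\ell_j)$ there is a selected window $[v,v+\ell_m)$ with
\begin{equation}\label{near}
m\geq j\quad\text{and}\quad v-\ell_{m-1}\leq u<v+\ell_m.
\end{equation}

Call $i\in[0,n)$ \emph{recurrent} if $os_{i+1}\cdots s_{i'}=o$ for some $i'\in(i,n]$, and let $i'$ denote the least such index. Distinct non-recurrent indices give distinct points of $O(g)$. So it is enough to assign each recurrent index to a selected window, in such a way that a window of level $m$ receives at most $\ell_m+K_m$ indices.

Let $i$ be recurrent. Consider the closed path at $o$ with label $s_{i+1}\cdots s_{i'}$, parametrised by the times $i,\dots,i'$. Let $j\geq1$ be minimal such that it lies in $Z_j$. The path is not contained in $Z_{j-1}^+$. Indeed, a reduced closed path at $o$ in that graph cannot visit the added vertices, which have degree one, and so it would lie in $Z_{j-1}$. Let $s_{u+1}$ be the first step that uses an edge outside $Z_{j-1}^+$. By Lemma \ref{close}(2), the interval $[u,u+\ell_j)$ is a window of level $j$. We assign $i$ to a selected window $[v,v+\ell_m)$ satisfying \eqref{near}.

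Fix this selected window and put $v'=v-\ell_{m-1}$. Since $i\leq u<v+\ell_m$, at most $\ell_m+\ell_{m-1}$ of the indices assigned to it satisfy $i\geq v'$. For each of the others we have $i<v'\leq u<i'$, and therefore
\[
x_i:=os_{i+1}\cdots s_{v'}\in Z_{j-1}^+\subset Z_{m-1}^+ .
\]
These points are distinct. Indeed, if $i_1<i_2<v'$ and $x_{i_1}=x_{i_2}$, then $os_{i_1+1}\cdots s_{i_2}=o$, contradicting $i_1'>v'$. Hence the window receives at most $\ell_m+\ell_{m-1}+|Z_{m-1}^+|=\ell_m+K_m$ indices.
\end{proof}

In the last two lemmas $\theta\in J$ is fixed, $\mu=\mu_X$, and all norms are $\ell^{1/\theta}$ norms.

\begin{lema}\label{upper}
We have $P_\mu(\theta)\leq-\log\zeta(\theta)$.
\end{lema}

\begin{proof}
A path from $e$ to $g$ in $\F$ visits every prefix of $g$. Thus the set $T$ in \eqref{lamps} has at least $|O(g)|+\chi(g)$ elements. By the triangle inequality, the restriction of $\mu^n$ to the fibre over $g$ has norm at most $\pi^n(g)N^{-(1-\theta)(|O(g)|+\chi(g))}$. Writing $\zeta=\zeta(\theta)$ and using $\zeta^n\pi^n(g)\leq\Gamma_\zeta(g)$, we obtain
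\[
\zeta^n\|\mu^n\|\leq\Gamma_\zeta(e)\|W\|,\qquad\text{where }W(g):=w_\theta(g)N^{-(1-\theta)|O(g)|}.
\]

By Lemma \ref{count}, $W(g)$ is bounded by a product with a factor $N^{-(1-\theta)}w_\theta(s)$ for each single letter $s$ and a factor $N^{K_j}w_\theta(u)$ for each block $u$ of level $j$. Group the words according to the sequence of types of their pieces, a type being either ``single letter'' or a level $j$. By (a) and \eqref{small}, the norm of $W$ on one group is at most the product of a factor $1/4$ for each single letter and a factor $2^{-j-2}$ for each block of level $j$. Summing over the groups gives
\[
\|W\|\leq\sum_{t\geq0}\Big(\frac14+\sum_{j\geq1}2^{-j-2}\Big)^t=2.
\]
So $\zeta^n\|\mu^n\|$ is bounded.
\end{proof}

\begin{lema}\label{lower}
We have $P_\mu(\theta)\geq-\log\zeta(\theta)$.
\end{lema}

\begin{proof}
Fix $H\in\cH$ and $n\geq1$. Put $\nu_n=\pi^n\one_{H^+}$ and $\tilde\nu_n=N^{-(1-\theta)\chi}\nu_n$. By \eqref{orbits} the set
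\[
Q=\bigcup_{|p|\leq n}op^{-1}H\subset X
\]
is finite. Consider the paths $g_0,\dots,g_{nt}$ in $\F$ for which $g_{n(i-1)}^{-1}g_{ni}\in H^+$ for $1\leq i\leq t$. Every vertex of such a path has the form $hp$ with $h\in H$, $0\leq\chi(h)\leq\chi(g_{nt})$ and $|p|\leq n$. So, for all such paths ending at $g$, the set \eqref{lamps} is contained in one fixed set of cardinality at most $|Q|+2n+1+\chi(g)$.

These paths have total probability $\nu_n^{*t}(g)$. A measure of mass $a$ carried by at most $b$ points has norm at least $ab^{-(1-\theta)}$. Applying this in each fibre, and then using \eqref{super}, we get
\[
\|\mu^{nt}\|\geq N^{-|Q|-2n-1}\|\tilde\nu_n^{*t}\|\geq N^{-|Q|-2n-1}\|\tilde\nu_n\|^t.
\]
Letting $t\to\infty$ gives $\|\tilde\nu_n\|\leq e^{nP_\mu(\theta)}$, which also holds for $n=0$.

By \eqref{weight} we have $\sum_nz^n\tilde\nu_n=\Gamma_z(e)w_{z,\theta}\one_{H^+}$. Therefore $\|w_{z,\theta}\one_{H^+}\|$ is finite for all $H\in\cH$ and all $z<\min\{z_\delta,e^{-P_\mu(\theta)}\}$. By (c), this forces $e^{-P_\mu(\theta)}\leq\zeta(\theta)$.
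\end{proof}

Lemmas \ref{upper} and \ref{lower} prove Theorem \ref{key}.

\section{Phase transitions}\label{phase}

A function $\phi$ is \emph{strongly convex} if $\phi(\theta)-\gamma\theta^2$ is convex for some $\gamma>0$. No differentiability is assumed. Our first main result is a converse to Lemma \ref{basic}.

\begin{teo}\label{real}
Let $\phi:[0,1]\to\R$ be strongly convex and non-decreasing, with $\phi(1)=0$, and let $\alpha_0>1$. There exist a finitely generated group and a non-degenerate finitely supported probability measure $\mu$ on it such that $P_\mu=\phi$ on $[0,1/\alpha_0]$. Equivalently,
\[
h_\alpha(\mu)=-\frac{\phi(1/\alpha)}{1-1/\alpha}\qquad\text{for every }\alpha\in[\alpha_0,\infty].
\]
\end{teo}

\begin{proof}
We apply Theorem \ref{key} to a family of cyclic subgroups. Put $\theta_0=1/\alpha_0$, $J=[0,\theta_0]$ and $\zeta=e^{-\phi}$. Denote by $\phi'$ the right derivative. On $J$ we have $0\leq\phi'\leq D:=-\phi(0)/(1-\theta_0)$, and $\phi$ is $D$-Lipschitz there. Strong convexity gives
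\begin{equation}\label{strong}
\phi(\theta')\geq\phi(\theta)+\phi'(\theta)(\theta'-\theta)+\gamma(\theta'-\theta)^2\qquad(\theta\in J,\ \theta'\in[0,1]).
\end{equation}
Set $p_-=\gamma(1-\theta_0)^2/2$ and $p_+=1-\phi(0)$. Taking $\theta'=1$ we find that
\begin{equation}\label{inter}
2p_-\leq-\phi(\theta)-(1-\theta)\phi'(\theta)\leq p_+-1\qquad(\theta\in J).
\end{equation}

\emph{Choice of the parameters.} Let $\F$ be free on $a,b,c$, with $\chi(a)=\chi(b)=0$ and $\chi(c)=1$. First choose $\beta\in(0,1/4)$ so that
\begin{equation}\label{beta}
-\log\beta>p_+,\qquad-\log(1-3\beta)<p_-/2.
\end{equation}
Then choose $N$ so that
\begin{equation}\label{N}
\frac{2D}{\log N}\log\frac1\beta<\frac{p_-}{2},\qquad N^{-(1-\theta_0)}\big(2e^{-\phi(0)}+3\big)\leq\frac14.
\end{equation}
For small $\delta>0$ let $\pi(b)=\pi(c)=\beta$ and $\pi(b^{-1})=\pi(c^{-1})=\delta/\beta$, and let $\pi(a)>\pi(a^{-1})$ be the roots of $x^2-(1-2\beta-2\delta/\beta)x+\delta$. Then $\pi$ is a probability measure and $\pi(s)\pi(s^{-1})=\delta$ for all $s$. By Lemma \ref{green}, $F_z(s)=f(z)\pi(s)$. We take $\delta$ so small that
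\[
z_\delta>e^{-\phi(0)},\qquad\pi(a)>1-3\beta,\qquad2e^{-\phi(0)}N\delta/\beta<1.
\]
Then $\zeta$ maps $J$ into $(0,z_\delta)$, and
\begin{equation}\label{inverse}
w_\theta(a^{-1}),\ w_\theta(b^{-1}),\ w_\theta(c^{-1})<1\qquad(\theta\in J).
\end{equation}
Since $w_\theta(a)+w_\theta(b)+w_\theta(c)\leq2e^{-\phi(0)}$, condition (a) follows from \eqref{N}.

\emph{A convex function.} Let $u(\theta)=-\log f(\zeta(\theta))$. Thus $u=\eta\circ\phi$, where
\[
\eta(y)=y+\log\frac{1+\sqrt{1-20\delta e^{-2y}}}{2},\qquad y\in[\phi(0),0].
\]
We have $\eta'\geq1$, and $\eta$ tends to the identity in $C^2$ as $\delta\to0$. Define
\[
q(\theta)=\eta'(\phi(\theta))\phi'(\theta),\qquad p(\theta)=-u(\theta)-(1-\theta)q(\theta).
\]
In view of \eqref{inter}, after decreasing $\delta$ we may assume that $D^2\sup|\eta''|\leq2\gamma$, and that $q(\theta)\in[0,2D]$ and $p(\theta)\in[p_-,p_+]$ for all $\theta\in J$. For $\theta,\theta'\in J$, Taylor's formula and \eqref{strong} give
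\begin{equation}\label{support}
\begin{split}
u(\theta')&\geq u(\theta)+\eta'(\phi(\theta))\big(\phi(\theta')-\phi(\theta)\big)-\gamma(\theta'-\theta)^2\\
&\geq u(\theta)+q(\theta)(\theta'-\theta)=-p(\theta)-(1-\theta')q(\theta).
\end{split}
\end{equation}

\emph{The family of subgroups.} For a probability vector $v=(v_a,v_b,v_c)$ consider the affine function
\[
\lambda_v(\theta)=v_a\log\pi(a)+(v_b+v_c)\log\beta-(1-\theta)v_c\log N.
\]
If $g$ is a non-empty word in $a,b,c$, without inverses, whose letter frequencies are given by $v$, then
\begin{equation}\label{freq}
w_{z,\theta}(g)=\exp\big(|g|(\lambda_v(\theta)+\log f(z))\big).
\end{equation}
Let $\cH$ consist of the cyclic groups generated by those words for which $\lambda_v<u$ everywhere on $J$. For such a word $w_\theta(g)<1$ by \eqref{freq}, and $w_\theta(g^{-1})<1$ by \eqref{inverse}. Hence $w_\theta(g^n)$ decays geometrically in $|n|$, and (b) holds.

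To check (c), fix $\theta\in J$ and $z\in(\zeta(\theta),z_\delta)$. Then $-\log f(z)<u(\theta)$. Put $v_c=q(\theta)/\log N$, which lies in $[0,1)$ by \eqref{beta} and \eqref{N}. By the same inequalities, the quantity $-v_a\log\pi(a)-(v_b+v_c)\log\beta$ is smaller than $p_-$ when $v_b=0$ and larger than $p_+$ when $v_a=0$. So it equals $p(\theta)$ for some probability vector with $v_a,v_b>0$. By \eqref{support}, this vector satisfies $\lambda_v\leq u$ on $J$, with equality at $\theta$.

Moving a little mass from $v_a$ to $v_b$ lowers $\lambda_v$ by a small constant. After a further small perturbation we obtain a rational vector $v$ with $\lambda_v<u$ on $J$ and $\lambda_v(\theta)>-\log f(z)$. A word $g$ with these frequencies generates a group $H\in\cH$. Its positive powers belong to $H^+$, and $w_{z,\theta}(g)>1$ by \eqref{freq}. This proves (c), and Theorem \ref{key} gives $P_{\mu_X}=-\log\zeta=\phi$ on $J$.
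\end{proof}

By Lemma \ref{basic}, the walks just constructed are never symmetric. For symmetric walks we use subgroups of exponential growth instead of cyclic ones.

\begin{teo}\label{sym}
Let $1<\alpha_1<\alpha_2<2$. There exist a group and a finite symmetric generating set such that the uniform measure $\mu$ on this set has the following property. The function $\alpha\mapsto h_\alpha(\mu)$ fails to be differentiable at a dense set of points of $I=[\alpha_1,\alpha_2]$. In particular, it is not analytic at any point of $I$.
\end{teo}

\begin{proof}
Since $\alpha_2<2$, we can choose $m\geq7$ with
\begin{equation}\label{m}
(2m-1)^{1/\alpha_2}>2\sqrt{2m+3}.
\end{equation}
Let $\F$ be free on $a_1,\dots,a_m,t,c$ and let $\chi=0$. Put $p=1/(2m+3)$. Let $\pi$ give mass $p/2$ to each of $c,c^{-1}$ and mass $p$ to every other letter, and let $\delta=p^2$. For $\alpha\in I$ and $0<z<z_\delta$ define
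\[
\sigma=-\alpha\log F_z(t),\qquad\tau=-\alpha\log F_z(c).
\]
We abbreviate $w_{z,1/\alpha}$ to $w$. By symmetry, $w(s)^\alpha$ equals $e^{-\tau}$ for $s=c^{\pm1}$ and $e^{-\sigma}$ for all other letters. Lemma \ref{green} gives $F_z(s)<1/\sqrt{2m+3}$, so $\sigma,\tau>\log4$.

\emph{The family of subgroups.} Let $(m_j,n_j)_{j\geq1}$ enumerate the pairs of positive integers. For a finite sequence $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j\in\{a_1^{m_j},c^{n_j}\}$, set
\[
B_\xi=\langle t^j\xi_jt^{-j}:1\leq j\leq n\rangle,\qquad H_\xi=\langle a_1,\dots,a_m,B_\xi\rangle.
\]
Let $\cH$ be the family of all the groups $H_\xi$. The sum of $w^\alpha$ over the non-trivial elements of $\langle a_1,\dots,a_m\rangle$ is
\[
M(\sigma)=\frac{2m}{e^\sigma-(2m-1)}
\]
if $e^\sigma>2m-1$, and $M(\sigma)=\infty$ otherwise. Let $L_\xi$ be the corresponding sum for $B_\xi$. Non-trivial elements of $B_\xi$ begin with $t$ and end with $t^{-1}$, so there is no cancellation between the two subgroups. Therefore
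\begin{equation}\label{crit}
\sum_{g\in H_\xi}w(g)^\alpha<\infty\quad\text{if and only if}\quad M(\sigma)L_\xi<1.
\end{equation}

A non-empty reduced word $y=y_{j_1}^{\pm1}\cdots y_{j_r}^{\pm1}$ in the generators $y_j=t^j\xi_jt^{-j}$ has reduced form
\[
t^{j_1}\xi_{j_1}^{\pm1}t^{j_2-j_1}\cdots\xi_{j_r}^{\pm1}t^{-j_r}
\]
in $\F$. It contains $d(y)=j_1+|j_2-j_1|+\dots+|j_r-j_{r-1}|+j_r$ letters $t^{\pm1}$. Summing over all non-empty reduced words in the symbols $y_1,y_2,\dots$, define
\begin{equation}\label{L}
L(\sigma,\tau)=\sum_ye^{-\sigma d(y)}\prod_{i=1}^r\max\big\{e^{-m_{j_i}\sigma},e^{-n_{j_i}\tau}\big\}.
\end{equation}
For $\sigma,\tau>\log4$, the words of length $r$ contribute at most $\big(\frac12\sum_{i\in\Z}4^{-|i|}\big)^r=(5/6)^r$. Thus $L$ is bounded in this quadrant. It is non-increasing in each variable. Every term in \eqref{L} is convex, so $L$ is convex and hence locally Lipschitz. Moreover
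\begin{equation}\label{sup}
L_\xi<L=\sup_{\xi'}L_{\xi'}\qquad\text{for every }\xi,
\end{equation}
because $L_\xi$ involves only finitely many of the symbols, and each $\xi'_j$ can be chosen to attain the maximum.

\emph{The pressure.} Where it is finite, $M(\sigma)L(\sigma,\tau)$ is continuous in $(z,\alpha)$, strictly increasing in $z$ and strictly decreasing in $\alpha$. It tends to $0$ as $z\to0$. Since $F_z(t)\geq zp$ and $z_\delta p=1/(2\sqrt{2m+3})$, inequality \eqref{m} shows that it tends to infinity as $z$ increases to some value smaller than $z_\delta$. So for each $\alpha\in I$ there is a unique $z(\alpha)\in(0,z_\delta)$ at which
\begin{equation}\label{ML}
M(\sigma)L(\sigma,\tau)=1,
\end{equation}
and $z(\alpha)$ is continuous and strictly increasing.

Let $J=[1/\alpha_2,1/\alpha_1]$ and $\zeta(\theta)=z(1/\theta)$. Conditions (b) and (c) of Theorem \ref{key} follow from \eqref{crit} and \eqref{sup}. As $\chi=0$, the weights do not depend on $N$, so (a) holds when $N$ is large. We obtain a symmetric measure $\mu_X$ with
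\[
h_\alpha(\mu_X)=\frac{\alpha}{\alpha-1}\log z(\alpha)\qquad(\alpha\in I).
\]

\emph{The phase transitions.} The function $\kappa(z)=\log F_z(c)/\log F_z(t)=\tau/\sigma$ is positive and real analytic on $(0,z_\delta)$. Since $F_z(s)\sim z\pi(s)$ as $z\to0$, it tends to $1$ as $z\to0$ and exceeds $1$ for small $z$. So it is not constant, and the zeros of $\kappa'$ are isolated. It follows that the interior points $\alpha_*\in I$ for which $\kappa(z(\alpha_*))$ is rational and $\kappa'(z(\alpha_*))\neq0$ are dense in $I$. We claim that $z(\alpha)$ is not differentiable at any of them.

Suppose that it is differentiable at $\alpha_*$. Let $x(\alpha)=(\sigma,\tau)$ be the curve obtained by substituting $z=z(\alpha)$. Put $x_*=x(\alpha_*)$ and $v=(v_1,v_2)=x'(\alpha_*)$. By \eqref{ML}, $L(x(\alpha))$ is differentiable at $\alpha_*$. Since $L$ is locally Lipschitz, the function $s\mapsto L(x_*+sv)$ is differentiable at $0$, with the same derivative.

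Choose $j$ with $\kappa(z(\alpha_*))=m_j/n_j$, so that $m_j\sigma=n_j\tau$ at $x_*$. The term of \eqref{L} given by the word $y_j$ is
\[
e^{-2j\sigma}\max\{e^{-m_j\sigma},e^{-n_j\tau}\}.
\]
This term and the sum of all the others are both convex. Hence each of them is differentiable at $s=0$ along the line $x_*+sv$. This forces $m_jv_1=n_jv_2$, that is, $v$ is a multiple of $x_*$.

In the direction $x_*$ the function $L$ is non-increasing and $M$ has a strictly negative derivative. On the other hand, by \eqref{ML} the derivative of $ML$ in the direction $v$ is zero. Therefore $v=0$. Now $v_1=0$ and $\sigma=-\alpha\log F_z(t)$ imply that $z'(\alpha_*)\neq0$. But $v=0$ also implies that the derivative of $\tau/\sigma$, which is $\kappa'(z(\alpha_*))z'(\alpha_*)$, vanishes. This contradiction proves the claim.

\emph{Passing to a simple random walk.} The values of $\mu_X$ are rational. Let $q$ be a common denominator and let $V=(\Z/2\Z)^q$. For each $g$ in the support of $\mu_X$ choose a set $E_g\subset V$ with $|E_g|=q\mu_X(g)$ and $E_{g^{-1}}=E_g$. The set $\{(g,x):x\in E_g\}\subset G_X\times V$ is symmetric. Consider the group that it generates, and let $\mu$ be the uniform measure on the set. Then $\mu^n$ projects to $\mu_X^n$, and the fibres of the projection have at most $|V|$ points. Hence
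\[
|V|^{-1}\|\mu_X^n\|_{1/\theta}\leq\|\mu^n\|_{1/\theta}\leq\|\mu_X^n\|_{1/\theta},
\]
and $P_\mu=P_{\mu_X}$.
\end{proof}

\section{Examples}\label{exa}

The following examples show what kinds of singularities Theorem \ref{real} produces. In each of them $\alpha_0>1$ is arbitrary, $\psi$ is a strongly convex non-decreasing function on $[0,1]$, and $\mu$ is the measure given by the theorem for $\phi=\psi-\psi(1)$.

\begin{eje}[Prescribed first order transitions]\label{first}
Let $\{d_i\}$ be a finite or countable subset of $(\alpha_0,\infty)$ and let
\[
\psi(\theta)=\theta^2+\sum_i2^{-i}\max\{0,\theta-1/d_i\}.
\]
By \eqref{hp}, the points of $(\alpha_0,\infty)$ at which $h_\alpha(\mu)$ is not differentiable are exactly the $d_i$. For instance, there is a walk with a first order phase transition at every rational order larger than $\alpha_0$.
\end{eje}

\begin{eje}[An arbitrary closed set of transitions]
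Let $E$ be a relatively closed subset of $(\alpha_0,\infty)$, such as a Cantor set of positive measure. In Example \ref{first} take $\{d_i\}$ dense in $E$. On each interval corresponding to a component of the complement of $E$, the function $\psi$ is a quadratic polynomial. Hence the set of phase transitions in $(\alpha_0,\infty)$ is exactly $E$. Since a set of phase transitions is always closed, this describes all the sets that can occur in $(\alpha_0,\infty)$.
\end{eje}

\begin{eje}[Smooth and nowhere analytic]
Let $\psi(0)=\psi'(0)=0$ and let $\psi''$ be a positive $C^\infty$ function which is nowhere analytic. Then $h_\alpha(\mu)$ is $C^\infty$ on $(\alpha_0,\infty)$, and yet every point of this half-line is a phase transition.
\end{eje}

\section{Remarks}\label{rem}

We close with two comments, one on the hypothesis of strong convexity and one on the range of orders.

\subsection{The closure of the set of pressures}
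We do not know which of the functions that are convex but not strongly convex are realised exactly. Up to limits, however, Lemma \ref{basic} is sharp.

\begin{prop}
A function $\phi:[0,1]\to\R$ is a pointwise limit of pressures of non-degenerate finitely supported random walks if and only if it is convex and non-decreasing and $\phi(1)=0$.
\end{prop}

\begin{proof}
The conditions are necessary by Lemma \ref{basic}. Conversely, apply Theorem \ref{real} to $\phi(\theta)+(\theta^2-1)/n$ with $\alpha_0=1+1/n$, and let $n\to\infty$.
\end{proof}

\subsection{Orders at most one}
The restriction to $\alpha>1$ enters through condition (a) of Theorem \ref{key}. Each new lamp multiplies the $\ell^\alpha$ norm by $N^{-(1-1/\alpha)}$, which is a penalty only when $\alpha>1$. For the same reason the size $N$ of the lamp group grows as $\alpha_0$ or $\alpha_1$ approaches $1$. Our results therefore say nothing about orders $\alpha<1$, nor about the behaviour of a single walk as $\alpha$ decreases to $1$.

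\end{document}
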